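\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem \ref{thm:ring}}
\newtheorem*{thmB}{Theorem \ref{thm:criterion}}
\newtheorem*{thmC}{Theorem \ref{thm:true}}
\newtheorem*{thmD}{Theorem \ref{thm:false}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Perpendicular folds in straight skeletons]{Perpendicular Folds in Straight Skeletons,\\ and Interval Exchanges with Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The straight-skeleton method for the fold-and-cut problem creases the paper along perpendiculars, which are tiling billiards trajectories. A perpendicular can be dense, and it was conjectured that this has probability zero. We determine exactly which generic drawings have a dense perpendicular. The conjecture is true for all unions of disjoint polygons and paths and for all $2$-connected graphs, and it is false for the star with four edges.
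\end{abstract}

\maketitle

\section{Introduction}

The \emph{straight skeleton} of a plane graph is the set traced by the corners of a wavefront that leaves every edge at unit speed. A \emph{perpendicular} is a path that runs at right angles to the wavefront and is reflected across each arc of the skeleton that it meets. Demaine, Demaine and Lubiw \cite{DDL} fold a drawing onto a single line by creasing along the skeleton and along the perpendiculars that start at its vertices. Their method needs the number of creases on the sheet to be finite. This can fail, because a perpendicular can be dense in a region. We settle the conjecture that such failures have probability zero (Conjecture \ref{conj}).

Call a drawing \emph{generic} if the coordinates of its vertices are algebraically independent over $\Q$. Almost every drawing is generic. We first find all closed perpendiculars:

\begin{thmA}
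In a generic drawing, every closed perpendicular is a \emph{ring}: a convex polygon whose sides touch a circle centered at a vertex $u$, each at a point of an edge at $u$.
\end{thmA}

The proof uses the idea with which Baird-Smith, Davis, Fromm and Iyer \cite{BDFI} analyzed tiling billiards on triangle tilings. Folding along the skeleton puts all pieces of a perpendicular on one line, and the motion becomes an interval exchange transformation (IET) with every interval flipped. Rings turn out to be the only walls that can hold a perpendicular in:

\begin{thmB}
A generic drawing has a dense perpendicular if and only if some ring encloses a vertex other than its center. Otherwise every bounded sheet has finitely many creases.
\end{thmB}

This proves the conjecture for polygons, and for several larger classes:

\begin{thmC}
A generic drawing of $G$ has finitely many creases on every bounded sheet if $G$ has maximum degree $2$, or is $2$-connected, or is connected with maximum degree $3$. In the first case no perpendicular is closed.
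\end{thmC}

Some hypothesis on $G$ is needed, and the two bounds on the degree are sharp:

\begin{thmD}
The star with four edges has a nonempty open set of drawings in which every generic drawing has a dense perpendicular. So does a graph with two components and maximum degree $3$.
\end{thmD}

\subsection{Background on folding and cutting}

The fold-and-cut problem asks for a flat folding of a sheet that places a given straight-line drawing, and nothing else, on a line. There are two known approaches. The disk-packing method \cite{BDEH} works for every drawing. The straight-skeleton method \cite{DDL} came first and is the one used to design examples; see \cite[Chapter 17]{DO}.

When the creases are locally finite, the perpendiculars among them cut the plane into \emph{corridors}, each filled by parallel perpendiculars. A corridor is \emph{circular} if these are closed, and \emph{linear} otherwise. Demaine, Demaine and Lubiw show that if there are finitely many creases and all corridors are linear, then the pattern can be completed to a flat folding that solves the problem. They also give a drawing with a dense perpendicular. The expectation that such drawings are exceptional is set out in Demaine's lectures on the method \cite{D12}; see also \cite[Chapter 17]{DO}. The wording below is ours.

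\begin{conjecture}\label{conj}
Perturb the vertices of a plane graph at random. Then with probability $1$:
\begin{enumerate}
\item no perpendicular is dense in a region, and
\item if the graph has maximum degree $2$, all corridors are linear.
\end{enumerate}
\end{conjecture}

We know of no earlier proof of either part, even for simple polygons, and of no published counterexample. We prove (2), and we disprove (1) and replace it by an exact criterion. Together with the folding theorem just quoted, (2) shows that the straight-skeleton method succeeds for almost every union of disjoint polygons and paths. We do not address the order of the layers around a circular corridor.

\subsection{Sources of the ideas}

The passage from folding to a flipped IET is taken from \cite{BDFI}. Paris-Romaskevich \cite[\S 2.2]{P} pointed out the resemblance between tiling billiards and the straight-skeleton method. Excluding connections by rational independence, and the return argument in Lemma \ref{lem:bands}, go back to Keane \cite{K}. His theorem does not apply directly, because our parameters satisfy integer relations at the vertices of the graph. Dynnikov and Skripchenko \cite{DS} study IETs under such relations. Like them, we use the fact that all crossings of a transversal count with the same sign.

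\section{Perpendiculars on straight skeletons, and folding}

\subsection{Generic drawings}

Let $G$ be a finite simple graph with no isolated vertices. We write $z\times w$ for the determinant of two vectors in the plane.

\begin{definition}
A \emph{placement} of $G$ sends the vertices to points of the plane, so that the two ends of each edge are distinct. The placements form a connected open set $\Omega$ in a Euclidean space. A \emph{drawing} is a placement in which the edges, taken as segments, meet only at common ends. Each edge $e$ is given an orientation, with unit vector $d_e$ and length $|e|$. A \emph{tip} is a vertex of degree $1$. A vertex of a drawing is \emph{pointed} if its edges point into an open half-plane.
\end{definition}

Let $\A$ be the ring of functions on $\Omega$ generated by $\Q$, the coordinates of the vertices, the lengths $|e|$ and their reciprocals.

\begin{lemma}\label{lem:generic}
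A function in $\A$ that vanishes at a generic drawing vanishes on all of $\Omega$.
\end{lemma}

\begin{proof}
The functions in $\A$ are real analytic and $\Omega$ is connected, so $\A$ is an integral domain. It is algebraic over the ring of rational polynomials in the coordinates. So a nonzero $\varphi\in\A$ satisfies an equation $c_0+c_1\varphi+\dots+c_k\varphi^k=0$ with polynomial coefficients and $c_0\ne0$. Wherever $\varphi$ vanishes, so does $c_0$.
\end{proof}

From now until Theorem \ref{thm:false}, \emph{we fix a generic drawing of $G$}. By Lemma \ref{lem:generic}, no two of its edges are parallel or perpendicular. In particular, every vertex of degree at most $2$ is pointed.

\subsection{Straight skeletons}

We use the standard definition \cite{AA}.

\begin{definition}
Each edge emits two \emph{fronts}, called its \emph{flanks}, one to each side. Each tip emits one more front, its \emph{cap}, which is perpendicular to the edge and starts with length zero. A flank is \emph{incident} to both ends of its edge, and a cap is incident to its tip. A front $f$ moves at unit speed in the direction of its unit normal $n_f$. At time $t$ it lies on the line $h_f=t$, where
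\[ h_f(z)=n_f\cdot z-a_f. \]
The line $h_f=0$ is its \emph{base line}. Neighboring fronts are extended or trimmed so that they meet at a corner, and no point is swept twice.

The closed region swept by $f$ is its \emph{face}, also written $f$. The faces tile the plane. Away from $G$, two faces meet along \emph{arcs}, and three or more meet at \emph{nodes}.
\end{definition}

The number $a_f$ and the coordinates of $n_f$ belong to $\A$, so they make sense for every placement.

\begin{lemma}\label{lem:four}
There is no point at which four of the functions $h_f$ take the same positive value.
\end{lemma}

\begin{proof}
Suppose that $h_f(z)=t>0$ for four fronts. Two fronts with parallel base lines come from the same edge, and then their functions $h$ have sum at most $0$. So the four base lines are pairwise nonparallel. They touch the circle of radius $t$ about $z$, so no three are concurrent. Hence each vertex is incident to at most two of the four fronts. The determinant with rows $(n_f,a_f,1)$ vanishes, and by Lemma \ref{lem:generic} it vanishes on $\Omega$.

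We now translate the first base line slightly and keep the other three. Move each vertex incident to the first front onto the translated line, along the base line of a second incident front if there is one. This may turn the edge of one of the caps. In that case no flank of that edge is among the four fronts, and we restore its direction by sliding the tip along the intended base line of the cap. The determinant changes by a nonzero multiple of a $3\times3$ determinant with rows $(n_f,1)$. This is nonzero, since three points of a circle are not collinear, and we have a contradiction.
\end{proof}

On the face $f$ we use the coordinate $x_f(z)=z\times n_f$ along the base line, and the \emph{height} $h_f$. The words ``up'' and ``down'' refer to height. A corner of the wavefront is \emph{convex} if the unswept region has angle less than $\pi$ there, and \emph{reflex} if the angle is greater than $\pi$. Convex corners trace \emph{ridges}, and reflex corners trace \emph{valleys}.

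\begin{lemma}\label{lem:faces}
Each face has the form $\{x\in I,\ b(x)\le h\le c(x)\}$, where $I$ is an interval and $b<c$ in its interior.
\begin{enumerate}
\item Either $c\equiv\infty$, or the graph of $c$ consists of ridges.
\item For a flank, the graph of $b$ consists of the edge, together with one straight valley from each end at which the angle of the drawing on that side exceeds $\pi$. For a cap, it consists of two straight valleys from the tip.
\item Exactly three faces meet at each node.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:four}, each event of the propagation involves only three fronts. So it is an edge event, where a piece of a front shrinks to a point, or a split event, where a reflex corner hits the inside of a front. These events create only convex corners; a new reflex corner requires a collision of reflex corners \cite{EE}. Thus all reflex corners are present at time $0$.

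A convex corner moves inward along both of its fronts, and a reflex corner moves outward. So a front gains values of $x$ only at its original reflex corners, and never regains a value that it has lost. This gives the stated form, with (1) and (2). In particular a face occupies only one sector at a node, and (3) follows from Lemma \ref{lem:four}.
\end{proof}

\subsection{Folding}

\begin{definition}
A \emph{fiber} is a segment or ray in which a face $f$ meets a line $x_f=\text{constant}$. A \emph{perpendicular} is a maximal path made of fibers. On reaching an interior point of an arc or an edge, it continues along the fiber on the other side.
\end{definition}

\begin{lemma}[Folding]\label{lem:fold}
Suppose that $f$ and $g$ share an arc. Reflection across the arc takes the base line of $g$ to that of $f$. It takes the fiber of $g$ at a point of the arc into the line of the fiber of $f$ at that point.
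\end{lemma}

\begin{proof}
The arc lies on the line $h_f=h_g$, and reflection in this line interchanges $h_f$ and $h_g$.
\end{proof}

So if we fold along every arc that a perpendicular crosses, all of its fibers land on one line. Neighboring perpendiculars land on parallel lines, and therefore stay a constant distance apart. Note also that an arc is parallel to $n_f+n_g$, so it is never parallel to the fibers next to it.

Call the nodes and the vertices \emph{special points}. A \emph{prong} is a fiber that ends at a special point.

\begin{lemma}\label{lem:prongs}
A node has one prong if a valley ends there, and three otherwise. A tip has three prongs, any other pointed vertex has two, and the remaining vertices have none.
\end{lemma}

\begin{proof}
We read this from Lemma \ref{lem:faces}. A face has a prong at a node exactly when both of its arcs there are ridges. At most one valley ends at a node, because the two valleys of a face lead to opposite ends of $I$. At a vertex, a cap has a prong, and a flank has one exactly when it extends beyond the vertex.
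\end{proof}

At a vertex with two prongs, we let the perpendicular pass from one prong to the other. We count this as a crossing of the valley that starts there. The nodes and tips are the \emph{singular points}, and perpendiculars stop at them. A \emph{connection} is a perpendicular with both ends at singular points.

The perpendiculars are the leaves of a foliation of the plane, with the singular points and the non-pointed vertices removed. Near a singular point, the leaves in each sector come in beside one prong and go out beside the next. The \emph{creases} are the arcs and the fibers of the perpendiculars that contain a prong. A perpendicular is \emph{dense} if its closure has interior points.

\subsection{Anchored and free arcs}

\begin{definition}
An arc is \emph{anchored at} the vertex $u$ if both of its faces are incident to $u$. Its line then passes through $u$. An arc that is not anchored is \emph{free}.
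\end{definition}

The two flanks of an edge share no arc, and neither do its two caps. So an arc has at most one anchor. Every valley is anchored, so \emph{every free arc is a ridge}. A cap meets the flanks of its own edge only along its valleys, so \emph{every ridge of a cap is free}.

\begin{lemma}\label{lem:anchor}
Let $f$ and $g$ be flanks of two edges that leave $u$ in the unit directions $d$ and $d'$. Let $z$ be an interior point of an arc that they share. Then
\[ (z-u)\cdot d=(z-u)\cdot d'. \]
This number $\rho$ is positive on a ridge and negative on a valley. Moreover, $f$ and the edge of $g$ determine $g$.
\end{lemma}

\begin{proof}
Since $h_f(z)=h_g(z)$, the two inner products are equal up to sign. Suppose that $(z-u)\cdot d=-(z-u)\cdot d'<0$. Then $z-u=\lambda(d'-d)$ with $\lambda>0$. Also $f$ extends beyond $u$, so the angle of the drawing at $u$ on the side of $f$ exceeds $\pi$. This gives $n_f\cdot d'<0$, and so $h_f(z)=\lambda\, n_f\cdot d'<0$, which is absurd. The opposite sign is symmetric.

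Hence $z-u=\lambda(d+d')$, and $\rho$ has the sign of $\lambda$. If $\lambda<0$, both faces extend beyond $u$, and $z$ lies on the valley between them. If $\lambda>0$, then $z$ is not on a valley from $u$, so it is on a ridge. Finally, the condition $h_f(z)>0$ fixes the sign of $\lambda$, and so puts $z$ on a definite side of the second edge.
\end{proof}

The next lemma will rule out cancellation between free arcs. Write $\bar f$ for the flank opposite to a flank $f$.

\begin{lemma}\label{lem:opposite}
Let $f$ and $g$ be flanks of two edges with no common vertex. If $f$ and $g$ share an arc, then $\bar f$ and $\bar g$ do not.
\end{lemma}

\begin{proof}
Suppose that both arcs exist. They are free, so they are ridges. Use $s=h_f=-h_{\bar f}$ and $t=h_g=-h_{\bar g}$ as affine coordinates on the plane. Choose interior points $z_1=(H_1,H_1)$ and $z_2=(-H_2,-H_2)$ of the two ridges, where $H_1,H_2>0$.

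From $z_1$, go down the fiber of $f$ almost to its lower end, and then stay just above the lower boundary until reaching the edge. Do the same from $z_2$ in $\bar f$. This gives a simple polygonal path $P$ from $z_1$ to $z_2$. Apart from its ends, it lies in the interior of $f\cup\bar f$ and in the strip $-H_2<s<H_1$. In the same way we get a path $P'$ in the interior of $g\cup\bar g$ and in the strip $-H_2<t<H_1$. The paths meet only at their ends.

Since $n_f\cdot n_g<1$, the path $P$ lies in $\{t>s\}$ near $z_1$ and in $\{s>t\}$ near $z_2$. For $P'$ these are reversed. Extend $P$ by the rays $\{s=t\ge H_1\}$ and $\{s=t\le-H_2\}$. The result is a simple curve that divides the plane in two, and $P'$ starts on one side of it and finishes on the other. But apart from its ends, $P'$ meets neither $P$ nor the rays. This is a contradiction.
\end{proof}

\section{From perpendiculars to interval exchange transformations}

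\subsection{The IET}

Suppose that $f$ and $g$ share an arc, and let $z$ be a point on it. Put
\[ \kappa(f,g)=z\times(n_f+n_g). \]
This does not depend on $z$, and it is symmetric in $f$ and $g$. Let $\theta$ be the angle from $n_g$ to $n_f$. From $z\cdot(n_f-n_g)=a_f-a_g$ we get
\begin{equation}\label{eq:kappa}
\kappa(f,g)=(a_g-a_f)\cot\frac\theta2=(a_g-a_f)\,\frac{n_g\times n_f}{1-n_f\cdot n_g}.
\end{equation}
If the arc is anchored at $u$, we also have
\begin{equation}\label{eq:anchored}
\kappa(f,g)=u\times n_f+u\times n_g.
\end{equation}

The directed fibers form a finite union of intervals, two for each face, with coordinate $x_f$. Some of these intervals may be unbounded.

\begin{theorem}[Perpendicular IET]\label{thm:iet}
Passing to the next directed fiber sends $x$ to $\kappa(f,g)-x$ across an arc between $f$ and $g$, and to $-x$ across an edge of $G$. Where it is defined, this map is an exchange of finitely many intervals, all of them flipped.
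\end{theorem}

\begin{proof}
On the arc we have $x_f+x_g=\kappa(f,g)$, and on an edge we have $x_f+x_{\bar f}=0$. The map is injective because a perpendicular can be traced backward.
\end{proof}

The \emph{moment} of a directed fiber is $z\times n$, where $z$ is any of its points and $n$ is the unit direction of travel. It equals $x_f$ on the way up and $-x_f$ on the way down. So we obtain:

\begin{corollary}\label{cor:moment}
The moment changes by $-\kappa(f,g)$ at each crossing of a ridge between $f$ and $g$, and by $+\kappa(f,g)$ at each crossing of a valley, whatever the direction of crossing. It does not change across an edge.
\end{corollary}

\subsection{Independence of the parameters}

\begin{definition}
The \emph{basic numbers} are:
\begin{itemize}
\item $\kappa(f,g)$, for each unordered pair of faces that share a free arc;
\item $u\cdot d_e$, for each edge $e$ and each end $u$ of $e$;
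\item $u\times d_e$, once for each edge $e$ (both ends $u$ give the same value).
\end{itemize}
Let $\Lambda$ be the additive group that they generate.
\end{definition}

If $f$ is incident to $u$ and comes from the edge $e$, then $u\times n_f$ is $\pm u\cdot d_e$ for a flank and $\pm u\times d_e$ for a cap. So by \eqref{eq:anchored}, the constant $\kappa$ of every arc lies in $\Lambda$.

\begin{lemma}\label{lem:indep}
The basic numbers are linearly independent over $\Q$. In particular, so are the edge lengths.
\end{lemma}

\begin{proof}
Consider a rational relation among them. Clear the denominators in \eqref{eq:kappa} and apply Lemma \ref{lem:generic}. The relation then holds at every placement where these denominators are nonzero, whether or not the placement is a drawing.

\emph{Step 1: a placement where one denominator vanishes.}
Suppose that a free pair $f,g$ has a nonzero coefficient. These fronts come from different edges $e$ and $e'$. We claim that there is a placement with $n_f=n_g$ in which no pair of edges other than $e,e'$ is parallel or perpendicular.

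Write $e'=u'v'$ with $v'\notin e$. If $e$ and $e'$ share a vertex, then one of $f,g$ is a cap, and we choose the names so that $v'$ is its tip. Keep all vertices but $v'$ fixed, and let $v'$ run over the ray from $u'$ on which $n_f=n_g$. Then $e'$ is parallel or perpendicular to $e$, and hence to no other edge that avoids $v'$. If $wv'$ is another edge at $v'$, then $u'\notin e$, so by genericity $w$ is not on the line of the ray. Thus only finitely many positions of $v'$ make $wv'$ parallel or perpendicular to another edge. This proves the claim.

\emph{Step 2: the free terms.}
For $j=0,1,2,3$, let $f_j$ and $g_j$ be the fronts of $e$ and $e'$ whose normals are $n_f$ and $n_g$ turned through $j\pi/2$. Let $N_j$ be the coefficient of $\kappa(f_j,g_j)$. We put $N_j=0$, and omit the term, if these are not two faces sharing a free arc. By assumption $N_0\neq0$.

As we approach a placement from Step 1, only these four terms can be unbounded, and they have the same factor $\cot(\theta/2)$. So
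\begin{equation}\label{eq:residue}
\sum_j N_j\,(a_{g_j}-a_{f_j})=0
\end{equation}
at that placement, and at all nearby placements with $n_f=n_g$. Among these, $|e|$ and $|e'|$ vary independently.

Suppose first that $e$ and $e'$ share a vertex $u$. Then $a_k-n_k\cdot u$ is $0$ for each flank $k$ of these edges, and is the length of the edge for each cap $k$. One of $f_0,g_0$ is a cap, and it occurs in no other pair. So $\pm N_0$ is the coefficient of $|e|$ or of $|e'|$ in \eqref{eq:residue}, a contradiction.

Suppose next that $e$ and $e'$ have no common vertex. Translating $e'$ in \eqref{eq:residue} shows that $N_2=N_0$ and $N_3=N_1$. In particular $f_2$ and $g_2$ share an arc, so by Lemma \ref{lem:opposite} one of $f_0,g_0$ is a cap. The sum $a_k+a_{k'}$ is $0$ for the two flanks of an edge, and is the length of the edge for its two caps. Again $\pm N_0$ is the coefficient of $|e|$ or of $|e'|$, a contradiction.

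\emph{Step 3: the remaining terms.}
These are continuous on $\Omega$, so their sum vanishes on $\Omega$. Fix an edge $e$ oriented from $u$ to $v$. Its terms are
\[ m\,u\cdot d_e+m'\,v\cdot d_e+k\,u\times d_e=(m+m')\,u\cdot d_e+k\,u\times d_e+m'|v-u|. \]
Hold the vertices other than $v$ at distinct nonzero points, and let $v$ tend to $u$. The terms of all other edges are smooth in $v$ at $u$, so this expression is too. Its limit cannot depend on $d_e$, so $m+m'=k=0$. Since $|v-u|$ is not smooth at $u$, also $m'=0$.

The last statement follows from $|e|=v\cdot d_e-u\cdot d_e$.
\end{proof}

\subsection{Bands}

We will use the following standard return argument twice. Call a square \emph{large} if it contains all special points in its interior, each unbounded arc crosses its boundary once, and none of its sides is parallel to a fiber or an arc. Every bounded set lies in a large square.

\begin{lemma}\label{lem:bands}
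Let $D$ and $\Sigma$ be given in one of two ways:
\begin{itemize}
\item $D$ is a large square and $\Sigma=\partial D$; or
\item $D$ is a polygon bounded by a closed perpendicular, and $\Sigma$ is a closed segment in the interior of $D$ and of a face, transverse to the fibers.
\end{itemize}
Let $W$ be the set of interior points of $D$ that have a neighborhood missing all perpendiculars through $\Sigma$. Then:
\begin{enumerate}
\item A half-perpendicular through a nonsingular interior point of $D$ outside $W$ reaches $\Sigma$ or a singular point after finitely many fibers.
\item The boundary of $W$ is a finite union of closed perpendiculars and connections, including their ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the ends and corners of $\Sigma$, and the points where it crosses arcs. From each of these points and each special point, follow every outgoing perpendicular to its next meeting with $\Sigma$, if there is one, and mark that point too. The marks cut $\Sigma$ into finitely many open intervals.

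Push one such interval $J$ along the perpendiculars into $D$. Until it returns to $\Sigma$ it meets no special point, and it returns at none of the initially marked points, since otherwise $J$ would contain a mark. So it moves as a whole under the IET of Theorem \ref{thm:iet}. Its images before the return are pairwise disjoint, by injectivity. They have the same length, and they consist of fibers that meet the bounded set $D$. So $J$ returns after finitely many steps, having swept out a \emph{band}.

Let $Z$ be the union of the closures of all the bands, in both directions if $\Sigma$ is a segment. It is a finite union of trapezoids and triangles, and $W$ is the interior of $D$ with $Z$ removed. Each side of a band is a finite chain of fibers, which proves (1).

Away from the special points of $W$, the open set $W$ is a union of leaves of the foliation. Hence so is its boundary, apart from special points. This boundary is a finite union of segments, so each leaf in it is bounded and has finitely many fibers. This proves (2).
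\end{proof}

\section{Results about perpendiculars from the IET}

\subsection{Closed perpendiculars}

\begin{definition}
A \emph{ring} with \emph{center} $u$ is a closed perpendicular that is a convex polygon circumscribed about a circle centered at the vertex $u$, with each side touching the circle at a point of an edge at $u$.
\end{definition}

The edges crossed by a ring do not point into a half-plane. So a ring crosses at least three edges, and its center is not pointed.

\begin{theorem}\label{thm:ring}
Every closed perpendicular is a ring. It crosses no valley, and enters no face other than flanks of edges at its center.
\end{theorem}

\begin{proof}
Let $\gamma$ be a closed perpendicular, and suppose first that it contains no vertex. The total change of moment around $\gamma$ is zero.

\emph{All arcs crossed by $\gamma$ are anchored.}
Free arcs are ridges. So by Corollary \ref{cor:moment}, the coefficient of a free $\kappa(f,g)$ in the total change is minus the number of times that $\gamma$ passes between $f$ and $g$. By Lemma \ref{lem:indep}, this number is zero. Since all ridges of a cap are free, $\gamma$ enters no cap.

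\emph{All these arcs have the same anchor.}
Cut $\gamma$ at the arcs into straight \emph{chords}. Each chord lies in the flanks of a single edge. At an arc anchored at $u$ where the direction changes from $n$ to $n'$, the moment changes by $u\times(n'-n)$. Regrouping the sum by chords gives
\[ \sum_{\text{chords}}(u_{\rm start}-u_{\rm end})\times n=0, \]
where $n$ is the direction of the chord and $u_{\rm start},u_{\rm end}$ are the anchors at its ends.

Picture an edge $e=uv$ as horizontal. A chord of $e$ with equal anchors contributes $0$. A chord with different anchors contributes $\pm|e|$, and the sign depends only on whether its $u$-end is above or below its $v$-end in this picture. The edge lengths are independent. So if $e$ has a chord with different anchors, then it has two such chords with opposite signs.

Let $T$ be the union of the two flanks of $e$, without the parts that extend beyond a tip. The chords lie in $T$, because a fiber beyond a tip leads into the cap. By Lemma \ref{lem:faces}, every line perpendicular to $e$ meets $T$ in a connected set, and the part of $T$ between the two chords is a topological quadrilateral. The anchors at its four corners are $u,v,u,v$ in cyclic order. Draw two diagonal paths inside it that cross once.

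Each $u$-corner lies on a flank of another edge at $u$, and we join it to $u$ through the interior of that flank. Likewise we join each $v$-corner to $v$. No edge other than $e$ contains both $u$ and $v$, so the two sets of flanks are disjoint. We have drawn two closed polygonal curves in the plane that meet in exactly one point, where they cross. This is impossible. So every chord has equal anchors, and all of $\gamma$ has a single anchor $u$.

\emph{The shape of $\gamma$.}
By Lemma \ref{lem:anchor}, $\rho$ has the same value $r$ on all the chords. The highest point of $\gamma$ is on a ridge, so $r>0$ and $\gamma$ crosses no valley. Each chord therefore runs from ridge to ridge, and crosses its edge at right angles at distance $r$ from $u$. The moment about $u$ is constant, so $\gamma$ circles $u$ in a fixed sense. Since $\gamma$ is simple, it is a ring.

Finally, suppose that $\gamma$ passes through a vertex with two prongs. By Lemma \ref{lem:fold}, nearby perpendiculars on both sides of $\gamma$ are closed. On one side they cross the valley from that vertex, which we have just ruled out.
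\end{proof}

\subsection{Connections}

\begin{theorem}\label{thm:connection}
No connection joins two different singular points.
\end{theorem}

\begin{proof}
At a node $w$ with faces $f,g,k$, we have
\[ 2x_f(w)=\kappa(f,g)+\kappa(f,k)-\kappa(g,k). \]
So twice the moment of any prong at $w$ lies in $\Lambda$, and its class in $\Lambda/2\Lambda$ is
\[ \sigma(w)=\kappa(f,g)+\kappa(f,k)+\kappa(g,k). \]
At a tip the moment of a prong lies in $\Lambda$, so we put $\sigma=0$. By Corollary \ref{cor:moment}, the two ends of a connection have the same class $\sigma$. By Lemma \ref{lem:indep}, the basic numbers form a basis of $\Lambda/2\Lambda$.

We claim that for a node $w$, the class $\sigma(w)$ is nonzero and determines $w$. The class shows which pairs of faces share free arcs at $w$. Also three faces determine their node, since the equations $h_f=h_g=h_k$ have only one solution. There are three cases.

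\emph{At least two free arcs.} The free pairs name all three faces.

\emph{One free arc,} between $f$ and $g$. The other arcs have different anchors $u$ and $v$, so $k$ is a flank of the edge $uv$. The faces $f$ and $g$ are not both caps, since they would be the two caps of $uv$. Say that $f$ is a flank. If $g$ is a cap, then $uv$ is its edge. If $g$ is a flank, then $\sigma(w)$ contains $u\cdot d_{uv}+v\cdot d_{uv}$ by \eqref{eq:anchored}, and $uv$ is the only edge occurring in $\sigma(w)$ other than those of $f$ and $g$. In both cases $\sigma(w)$ determines $uv$. Then $f$ determines $k$, by Lemma \ref{lem:anchor}.

\emph{No free arc.} A cap is anchored only to the two flanks of its edge, which share no arc. So the three faces are flanks of three edges, any two of which meet. Their base lines touch a circle about $w$, so the edges have no common vertex and form a triangle. By \eqref{eq:anchored}, $\sigma(w)$ is a sum of six different basic numbers, which name the triangle. By Lemma \ref{lem:anchor}, $w$ is its incenter.

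This proves the claim. It remains to exclude a connection from a tip $v$, with edge $e$, to a different tip. The moments at its ends involve no free $\kappa$. So, as in Theorem \ref{thm:ring}, it crosses no free arc and enters no cap. Thus its first moment is $\pm v\cdot d_e$. This basic number occurs neither in the last moment nor in any change of moment, because the only arcs anchored at $v$ border the cap. This contradicts Lemma \ref{lem:indep}.
\end{proof}

Every connection is therefore a \emph{loop} from a singular point to itself.

\begin{corollary}\label{cor:loop}
A loop is based at a point with three prongs. On one of its two sides, a whole neighborhood of the loop is filled by rings. Different loops and rings are disjoint.
\end{corollary}

\begin{proof}
A loop uses two prongs, so its base point has three, and no second loop can be based there. Take the side that does not contain the third prong. On that side, nearby perpendiculars follow the loop at a constant distance and then pass through the sector between its two prongs. So they are closed, and Theorem \ref{thm:ring} applies.
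\end{proof}

\section{Dense perpendiculars and the conjecture}

\subsection{Only a ring can confine a perpendicular}

\begin{theorem}\label{thm:escape}
Let $\gamma$ be a half-perpendicular that neither closes up nor ends at a singular point.
\begin{enumerate}
\item If $\gamma$ is unbounded, then each bounded set meets only finitely many of its fibers.
\item If $\gamma$ is bounded, then it is enclosed by a ring, and it is dense.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $D$ be a large square. Outside $D$, the skeleton consists of some number $m$ of rays. Consider an \emph{excursion}, that is, a part of a perpendicular that lies outside $D$ and has both ends on $\partial D$. A fiber cannot have both ends on one ray, so the excursion crosses the rays in cyclic order, always in the same sense.

Suppose that it crosses some ray twice. The part between two successive crossings, together with a segment of the ray, is a simple closed curve. The earlier and later parts of the excursion lie on opposite sides of this curve, since the segment is crossed in only one direction. But both parts reach $\partial D$, which is connected and misses the curve. This is a contradiction.

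So an excursion crosses at most $m$ arcs, and by Corollary \ref{cor:moment} its moments are bounded by a constant. No ray is parallel to the fibers next to it, so all excursions lie in one bounded set. Thus an unbounded $\gamma$ eventually leaves $D$ for good.

(2) Choose a large square $D$ with $\gamma$ in its interior, and apply Lemma \ref{lem:bands} with $\Sigma=\partial D$. By part (1) of that lemma, $\gamma$ lies in $W$, except perhaps for its starting point. By Theorem \ref{thm:ring} and Corollary \ref{cor:loop}, the boundary of $W$ is a finite disjoint union of rings and loops. Since $W$ is bounded, one of these curves encloses $\gamma$. If it is a loop, then $\gamma$ misses the rings that border it, and these rings enclose $\gamma$.

Now let $D'$ be the polygon bounded by a ring that encloses $\gamma$. Let $K$ be the closure of the union of all rings. It contains all loops. A ring is determined by its center, its radius and the edges that it crosses, so a limit of rings is a vertex or a polygon made of finitely many fibers. Hence $\gamma$ has no nonsingular point in $K$, and it lies in one component $Y$ of the open set $\operatorname{int}D'\setminus K$.

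Let $\Sigma\subset Y$ be any segment inside a face and transverse to the fibers. Apply Lemma \ref{lem:bands} to $D'$ and $\Sigma$. The boundary of the new set $W$ lies in $K$, so it misses $Y$. Since $Y$ is connected and contains $\Sigma$, it is disjoint from $W$. So $\gamma$ reaches $\Sigma$. As $\Sigma$ was arbitrary, $\gamma$ is dense in $Y$.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a generic drawing, the following are equivalent:
\begin{enumerate}
\item Some bounded set meets infinitely many creases.
\item Some perpendicular is dense.
\item Some ring encloses a vertex other than its center.
\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many prongs, so (1) implies (2) by Theorem \ref{thm:escape}.

Assume (2). By Theorem \ref{thm:escape}, a dense half-perpendicular $\gamma$ is enclosed by a ring $R$, with center $u$, say. Suppose that all other vertices are outside $R$. The ring enters only flanks of edges at $u$. Every other face has connected interior and contains a vertex outside $R$, so it lies outside $R$. Hence all arcs inside $R$ are anchored at $u$. By Lemma \ref{lem:anchor}, $\rho$ is constant along $\gamma$. A face has at most one fiber with a given value of $\rho$, so $\gamma$ has finitely many fibers. This contradiction proves (3).

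Assume (3). Among the vertices enclosed by the ring $R$, let $y$ be one farthest from the center $u$. The ring is convex and crosses only edges from $u$ to vertices outside it. So all neighbors of $y$ are inside $R$, and none is farther from $u$ than $y$ is. Therefore $y$ is pointed, and a valley starts at $y$. Since $R$ crosses no valley, this valley ends at a node $w$ inside $R$.

By Lemma \ref{lem:prongs}, $w$ has one prong. By Theorem \ref{thm:connection} and Corollary \ref{cor:loop}, the perpendicular starting there never ends. It cannot cross $R$, so it gives infinitely many creases inside $R$. This proves (1).
\end{proof}

\subsection{Where the conjecture holds}

\begin{theorem}\label{thm:true}
A generic drawing of $G$ has no dense perpendicular, and has finitely many creases on every bounded sheet, in each of these cases:
\begin{enumerate}
\item Every vertex is pointed, as happens when $G$ has maximum degree $2$.
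\item The graph $G-u$ is connected for every non-pointed vertex $u$, as happens when $G$ is $2$-connected.
\item $G$ is connected and has maximum degree $3$.
\end{enumerate}
In case (1), all corridors are linear. In cases (2) and (3), each circular corridor surrounds exactly one vertex.
\end{theorem}

\begin{proof}
In case (1) there are no rings, because the center of a ring is not pointed. By Theorem \ref{thm:ring}, no perpendicular is closed.

In the other cases, let $R$ be a ring with center $u$. It is disjoint from $G-u$, and the edges that it crosses lead to vertices outside it. In case (2), it follows that all of $G-u$ is outside $R$. In case (3), $R$ crosses all three edges at $u$. Every component of $G-u$ contains a neighbor of $u$, so again $G-u$ is outside $R$.

In all cases, Theorem \ref{thm:criterion} now applies.
\end{proof}

This proves part (2) of Conjecture \ref{conj}, and part (1) for the graphs listed.

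\subsection{Where the conjecture fails}

\begin{theorem}\label{thm:false}
Let $u$ be the origin. Draw three edges of length $100$ from $u$, in the directions $60^\circ$, $180^\circ$ and $300^\circ$. Add a short edge from $(2,0)$ to either $u$ or $(1,0)$. In both cases, every generic drawing close enough to this one has a dense perpendicular.
\end{theorem}

\begin{figure}[h]
\begin{tikzpicture}[scale=0.17]
\draw[very thick] (0,0)--(60:22) (0,0)--(180:18) (0,0)--(300:22) (0,0)--(2,0);
\draw (0,0)--(4.732,2.732)--(14.93,0)--(4.732,-2.732)--cycle;
\draw (14.93,0)--(26,0) (0,0)--(120:24) (0,0)--(240:24);
\draw[dashed] (4.732,2.732)--(2,0)--(4.732,-2.732);
\draw[blue,thick] (20,0)--(120:20)--(240:20)--cycle;
\draw[dotted] (0,0) circle (10);
\end{tikzpicture}
\caption{The star with four edges (thick), its ridges (thin) and valleys (dashed), and a ring (blue) that encloses the short edge. The long edges are cut off.}\label{fig:star}
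\end{figure}

\begin{proof}
We follow the wavefront up to time $20$; see Figure \ref{fig:star}. In that time the fronts at the far ends of the long edges meet nothing new. The long edges form three wedges, and only the wedge containing the short edge has any events. Call the two flanks that bound this wedge its \emph{walls}. Their heights at a point $(X,Y)$ are $(\sqrt3X\mp Y)/2$.

If the short edge starts at $(1,0)$, then the reflex corners $(1-t,\pm t)$ split the walls at time $(\sqrt3-1)/2$. This cuts off a small triangle near $u$, which collapses. From then on the two cases agree.

The flanks of the short edge shrink to points when the reflex corners $(2+t,\pm t)$ reach the walls, at time $1+\sqrt3$. The cap at $(2,0)$ then lies between the walls, with two convex corners. It shrinks to a point at time $6+4\sqrt3$, at $(8+4\sqrt3,0)$. There the distance along the long edges is $\rho=4+2\sqrt3<10$. After this, the two walls share a ridge.

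In every nearby drawing the same events happen at nearby times and places, with each symmetric pair of events in one order or the other. So in each of the three wedges, the fibers with $\rho=10$ end on a ridge shared by the two long edges, at height about $10\sqrt3<20$. These six fibers form a ring, which encloses the vertex near $(2,0)$. For a generic drawing, Theorem \ref{thm:criterion} gives a dense perpendicular.
\end{proof}

\begin{remark}
The first graph in Theorem \ref{thm:false} is a tree of maximum degree $4$, and the second has maximum degree $3$. So neither degree bound in Theorem \ref{thm:true} can be raised. A sufficiently small random perturbation of either drawing has infinitely many creases with probability $1$, and part (1) of Conjecture \ref{conj} is false.
\end{remark}

\end{document}
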